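\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\one}{\mathbf 1}
\begin{document}
\title[Smith groups of distance graphs]{The Smith groups of the distance graphs of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Two binary words of length $n$ are adjacent in the distance $k$ graph of the
$n$-cube when they differ in exactly $k$ places. Chandler, Sin and Xiang found
the Smith group for $k=1$. For every $k$, and indeed for every integral matrix in
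the Bose--Mesner algebra of a Hamming scheme $H(n,q)$, we express the Smith group
through explicit matrices of order at most $(n+2)^2/4$. We give a digit formula for the
$2$-rank of every distance matrix. We also find all elementary divisors at the
middle distances of the cube, including those of the orthogonality graph.
\end{abstract}
\maketitle

\section{Introduction}
The Hamming scheme $H(n,q)$ is defined on the words of length $n$ over an
alphabet of size $q\geq2$. Its association matrix $A_k$ is the adjacency matrix
of the graph joining words that differ in exactly $k$ places. For $q=2$ these
are the distance graphs of the $n$-cube $Q_n$.

The \emph{Smith group} of an integral matrix is its cokernel. Matrices $C$ and
$C'$ are \emph{equivalent} over a ring if $C'=UCU'$ with $U$ and $U'$ invertible
over that ring. Integral equivalence preserves the Smith group, and it holds
precisely when there is equivalence over the $p$-adic integers $\Z_p$ for every
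prime $p$. We write $[t^k]$ for the coefficient of $t^k$.

On the eigenspace of $A_1$ for $qw-n$, which has dimension
$\binom nw(q-1)^{n-w}$, the matrix $A_k$ has the eigenvalue
\begin{equation}\label{kraw}
[t^k]\,(1+(q-1)t)^w(1-t)^{n-w}\qquad(0\leq w\leq n).
\end{equation}
Ducey and Jalil \cite{DJ} showed that for $p\nmid q$ every integral combination
of the $A_k$ is $\Z_p$-equivalent to the diagonal matrix of its eigenvalues.
The difficulty therefore lies at the primes dividing $q$. Using the bases of
Bier \cite{Bier} for Wilson's diagonal forms \cite{Wilson}, Chandler, Sin and Xiang
\cite{CSX} settled the case $q=2$, $k=1$: for even $n$, the halves of the eigenvalues
are the entries of a diagonal form. The Laplacian of $Q_n$ is studied in
\cite{Bai,GMMY}, and the modular standard module of $H(n,q)$ in \cite{Shim}.

Sin \cite[Problem 3.7]{Sin} asked for the Smith groups of all the association
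matrices of the Hamming and Johnson schemes. For the Johnson scheme $J(n,k)$
with $n\geq3k-1$, Ducey et al.\ \cite{Duceyetal} reduced this problem to small
explicit matrices. Our first theorem is a reduction for all Hamming schemes.

Let $C$ be an integral combination of $A_0,\dots,A_n$, with eigenvalue
$\theta(w)$ on the eigenspace above. For $w+r\leq n$ put
\[
\theta_r(w)=q^{-r}\sum_{i=0}^r(-1)^{r-i}\binom ri\theta(w+i).
\]
These are integers, since for $C=A_k$ we have
\[
\theta_r(w)=[t^{k-r}]\,(1+(q-1)t)^w(1-t)^{n-w-r}.
\]
Given $s,d\geq0$ with $\ell=2s+d\leq n$, let $a=\lceil d/2\rceil$ and
$b=\lfloor d/2\rfloor$. Let $B_{s,d}$ be the square matrix indexed by the pairs
$(i,j)$, $0\leq i\leq a$, $0\leq j\leq b$, whose entry in row $(i',j')$ and
column $(i,j)$ is
\[
\binom{a-i}{i'-i}\binom{j'}{j}\,\theta_{i'+j'-i-j}(s+i+j)
\]
if $i'\geq i$ and $j'\geq j$, and is zero otherwise. With $0^0=1$, set
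\[
\mu_{s,d}=\binom n\ell(q-2)^{n-\ell}
\left[\binom\ell s-2\binom\ell{s-1}+\binom\ell{s-2}\right].
\]
Throughout the paper, a summand of negative multiplicity in an equivalence or
isomorphism is understood to be moved to the other side.

\begin{theorem}\label{reduction}
For all $n$, $q$ and $C$, the matrix $C$ is integrally equivalent to the block
sum of the matrices $B_{s,d}$ with multiplicities $\mu_{s,d}$. Thus the
multiplicity of any elementary divisor of $C$ is $\sum_{s,d}\mu_{s,d}e_{s,d}$,
where $e_{s,d}$ is its multiplicity in $B_{s,d}$, and likewise for the nullity.
\end{theorem}

A matrix of order $q^n$ is thus replaced by $O(n^2)$ matrices of order at most
$(n+2)^2/4$. By \cite{KB}, the invariant factors of $C$ and their multiplicities
can then be found in time polynomial in $n$, $\log q$ and the bit length of the
coefficients of $C$. The bound $(n+2)^2/4$ cannot be lowered in any reduction
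that treats all the $A_k$ simultaneously (Proposition~\ref{sharp}).

Our other results require no matrix computation. Define $\Z$-linear operators
$\Theta_0,\Theta_1,\Theta_2$ on $\Z[v]$ by the following table, where $i\geq0$.
\[
\begin{array}{c|ccc}
 &1&v^{2i+1}&v^{2i+2}\\ \hline
\Theta_0&1&v(v+2)^i&2v(v+2)^i\\
\Theta_1&1&2(v+2)^i&(v+2)^{i+1}\\
\Theta_2&0&(v+2)^i&2(v+2)^i
\end{array}
\]
For odd $q$ the $2$-rank of $A_k$ is its number of odd eigenvalues. The next
theorem covers all remaining cases.

\begin{theorem}\label{rank}
Let $q$ be even. Write $k=\sum_{i=0}^rk_i2^i$ and $n-k=\sum_{i=0}^rl_i2^i$ in
binary, and put $\delta_i=k_i+l_i$. Then the $2$-rank of $A_k$ is the value at
$v=2$ of
\[
\Theta_{\delta_r}\cdots\Theta_{\delta_1}\Theta_{\delta_0}\bigl((v+q-2)^n\bigr).
\]
\end{theorem}

The distance $m$ graph of $Q_{2m}$ is the \emph{orthogonality graph}, in which
two $\pm1$ vectors are adjacent when they are orthogonal. To describe its Smith
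group, define linear maps $\sigma_m:\Z[v]\to\Z[\tau,\tau^{-1}]$, for $m\geq0$, by
\begin{equation}\label{sigma}
\begin{gathered}
\sigma_m(1)=1,\qquad \sigma_{2m}(P)=\sigma_m(\Theta_1P),\\
\sigma_m(vP)=\tau^{-1}\sigma_{m-1}(P)+\tau\,\sigma_{m+1}(P)\quad(m\text{ odd}).
\end{gathered}
\end{equation}
These rules lower the degree of a nonconstant monomial, so they determine the
maps. Let $\wt(m)$ be the number of ones in the binary expansion of $m$.

\begin{theorem}\label{middle}
Let $m\geq1$. The matrices $A_{m-1}$ and $A_m$ of $Q_{2m-1}$ and the matrix
$A_m$ of $Q_{2m}$ all have rank $2^{2m-1}$. For each of them, the multiplicity
of $2^i$ as a $2$-elementary divisor is the coefficient of $\tau^i$ in
\[
2\,\tau^{\wt(m)-1}\,\sigma_m\bigl((v+2)^{m-1}\bigr).
\]
\end{theorem}

Together with \eqref{kraw} at the odd primes, this determines these Smith
groups completely. Some of the multiplicities are as follows.
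\[
\begin{array}{c|rrrr}
m&1&2&4&8\\ \hline
3&12&8&12&0\\
4&128&0&0&0\\
5&240&52&200&20\\
6&464&1120&464&0\\
7&728&2576&856&4032
\end{array}
\]

Finally, the diagonal form of \cite{CSX} carries over to many other distances,
among them all odd distances when $n\geq2$ is a power of $2$.

\begin{theorem}\label{halves}
Let $n$ be even, and suppose that $k$ and $\binom{n-1}{k-1}$ are odd. Then the
matrix $A_k$ of $Q_n$ is integrally equivalent to the diagonal matrix of the
halves of its eigenvalues.
\end{theorem}

\section{Tensor powers of a module of rank two}
Let $G$ be the group scheme $\GL_2$ over $\Z_p$, and let $V$ be its natural
module, with basis $x,y$. Write $S^d$ for the $d$-th symmetric power of $V$ and
$D^d$ for the module of symmetric tensors in $V^{\otimes d}$. A $G$-module that
is free of finite rank over $\Z_p$ is a \emph{tilting lattice} if its reduction
modulo $p$ has both a good filtration and a Weyl filtration.

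The following facts are known; see \cite{Donkin}, \cite[II.E]{Jantzen} and, for
$S^a\otimes D^b$, \cite{Martin}. We recall the reasons.

\begin{lemma}\label{tilting}
Tilting lattices with equal characters are isomorphic. The modules
$V^{\otimes\ell}$, the modules $S^a\otimes D^b$ with $|a-b|\leq1$, the modules
$S^{p^j-1}$, and their twists by powers of $\det$ are tilting lattices.
\end{lemma}

\begin{proof}
Over a field, tilting modules are determined by their characters. For tilting
lattices $M$ and $N$, the module $\Hom_G(M,N)$ is pure in $\Hom(M,N)$. Its rank
is the inner product of the characters, which by \cite[II.4.13]{Jantzen} is also
the dimension of the space of homomorphisms between the reductions. Hence an
isomorphism of the reductions lifts to an isomorphism $M\to N$.

The natural module and the Steinberg modules $S^{p^j-1}$ are tilting, and tensor
products of tilting modules are tilting. Modulo $p$, the tensor identity shows
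that $S^a\otimes D^b$ is induced from a module for a Borel subgroup whose
$\SL_2$-weights are at least $a-b\geq-1$. Higher induction vanishes on such
weights, so $S^a\otimes D^b$ has a good filtration. Its dual is a twist of
$S^b\otimes D^a$, and has one for the same reason.
\end{proof}

Put $Y_d=S^{\lceil d/2\rceil}\otimes D^{\lfloor d/2\rfloor}$, with $Y_d=0$ for
$d<0$. The Clebsch--Gordan rule gives
\begin{gather*}
\ch S^d=\ch Y_d-\det\cdot\ch Y_{d-2},\\
\ch V^{\otimes\ell}=\sum_{2s+d=\ell}\left[\tbinom\ell s-\tbinom\ell{s-1}\right]
{\det}^s\ch S^d .
\end{gather*}
Therefore, over every $\Z_p$,
\begin{equation}\label{Ydec}
V^{\otimes\ell}\cong\bigoplus_{2s+d=\ell}
\left[\tbinom\ell s-2\tbinom\ell{s-1}+\tbinom\ell{s-2}\right]\,{\det}^s\otimes Y_d .
\end{equation}
Over $\Z_2$ the lemma also gives
\begin{equation}\label{cube}
V^{\otimes3}\cong S^3\oplus(\det\otimes V)\oplus(\det\otimes V).
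\end{equation}

Now reduce modulo $2$ and restrict to $\SL_2$. Write $\one$ for the trivial
module and $N^{[i]}$ for the $i$-th Frobenius twist of $N$. We may identify
$V^{[1]}$ with the span of $x^2,y^2$, and then multiplication is an isomorphism
$V\otimes V^{[1]}\to S^3$. Repeated use of \eqref{cube} yields
\begin{equation}\label{frob}
V^{\otimes(2i+\epsilon)}\cong V^{\otimes\epsilon}\otimes
\bigl((V\oplus\one\oplus\one)^{\otimes i}\bigr)^{[1]}\qquad(\epsilon=1,2).
\end{equation}

\section{The Hamming scheme}
Let $J$ be the all-one matrix of order $q$, so that
\begin{equation}\label{gen}
\sum_kA_kt^k=(I+t(J-I))^{\otimes n}.
\end{equation}
From now on $X$ denotes the matrix
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

\subsection{Proof of Theorem~\ref{reduction}}
Let $F_r=[t^r](I+tJ)^{\otimes n}$. By \eqref{gen},
$A_k=\sum_r(-1)^{k-r}\binom{n-r}{k-r}F_r$, so $C=\sum_rc_rF_r$ with $c_r\in\Z$.
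Define a linear functional $\varphi$ on polynomials of degree at most $n$ by
$\varphi(t^r)=c_r$. Applying it entrywise, we have
$C=\varphi((I+tJ)^{\otimes n})$. In particular $\theta(w)=\varphi((1+qt)^w)$,
and so
\[
\theta_r(w)=\varphi\bigl(t^r(1+qt)^w\bigr).
\]

If $z_1,\dots,z_q$ is the standard basis of $\Z^q$, then $x=z_1$,
$y=\sum_iz_i$ and the vectors $z_i-z_1$ with $1<i<q$ form another basis. In it,
$I+tJ=g\oplus I_{q-2}$, where
\[
gx=x+ty,\qquad gy=(1+qt)y.
\]
Thus $(I+tJ)^{\otimes n}$ becomes the block sum of the $g^{\otimes\ell}$, with
multiplicities $\binom n\ell(q-2)^{n-\ell}$.

The matrix $g$ is a point of $G$ over $\Z_p[[t]]$, with determinant $1+qt$. On
$S^a$ it acts by
\[
x^{a-i}y^i\mapsto\sum_{i'\geq i}\binom{a-i}{i'-i}t^{i'-i}(1+qt)^i\,x^{a-i'}y^{i'}.
\]
A basis of $D^b$ is given by the sums $o_j$ of all pure tensors in $x,y$ having
exactly $j$ factors $y$, and
\[
go_j=\sum_{j'\geq j}\binom{j'}jt^{j'-j}(1+qt)^j\,o_{j'}.
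\]
Hence $\varphi$ takes the matrix of $g$ on $\det^s\otimes Y_d$ to $B_{s,d}$. The
isomorphisms \eqref{Ydec} intertwine the actions of $g$ and do not involve $t$.
Applying $\varphi$, we find that the two sides of the asserted equivalence are
similar over $\Z_p$ for every $p$. They are therefore integrally equivalent.
\qed

\subsection{The size of the blocks}
The similarity just obtained does not depend on $C$. Among reductions with this
property, ours has the best possible bound on the blocks.

\begin{proposition}\label{sharp}
Let $q$ be even and $n=2^{r+1}-2$. Suppose that the tuple $(A_0,\dots,A_n)$, or
its block sum with another tuple, is simultaneously $\Z_2$-equivalent to a
block sum of tuples. Then some block has at least $(n+2)^2/4$ rows.
\end{proposition}

\begin{proof}
Work over $\overline\F_2$. By the Krull--Schmidt theorem it is enough to find an
indecomposable summand of $(A_0,\dots,A_n)$ of order $4^r$. As $A_0=I$, we may
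test indecomposability under similarity.

By \eqref{frob} and induction, $V^{\otimes n}$ has the $\SL_2$-summand
$L=\bigotimes_{i<r}(V\otimes V)^{[i]}$, of dimension $4^r$. By Donkin's tensor
product formula \cite[II.E.9]{Jantzen}, $L$ is the indecomposable tilting module
of highest weight $n$. Since $q$ is even, $g$ is now the generic element of the
unipotent radical $U$ of a Borel subgroup $B$ of $\SL_2$. So $L$ is a summand
for the $A_k$, and their commutant on $L$ is $\End_U(L)$.

This algebra is $\Z$-graded by the torus. Its part of degree zero is
$\End_B(L)=\End_{\SL_2}(L)$ by \cite[II.4.7]{Jantzen}, and is therefore local. A
finite-dimensional $\Z$-graded algebra with local part of degree zero is local
\cite{GG}. Hence $L$ is indecomposable for the $A_k$.
\end{proof}

\section{Ranks modulo two}
In this section we work over $\F_2$. A polynomial in $v$ with nonnegative
integer coefficients stands for the corresponding direct sum of tensor powers
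of $V$.

\subsection{Proof of Theorem~\ref{rank}}
For an $\SL_2$-module $N$, let $\gamma_N(t)$ be the action on $N$ of
$(1+tX)/(1+t)\in\SL_2(\F_2[[t]])$. Note that
$\gamma_{N^{[1]}}(t)=\gamma_N(t^2)$. For $k,l\geq0$ put
\[
a_{k,l}(N)=[t^k]\,(1+t)^{k+l}\gamma_N(t),
\]
and let $\rho_{k,l}:\Z[v]\to\Z$ be the linear map taking $v^d$ to the rank of
$a_{k,l}(V^{\otimes d})$. As $q$ is even, $J$ has rank one and square zero, so
$J-I$ is similar to $X\oplus I_{q-2}$. By \eqref{gen}, the $2$-rank of $A_k$ is
$\rho_{k,n-k}((v+q-2)^n)$. Also $\rho_{0,0}(P)=P(2)$. It remains to prove that
\begin{equation}\label{step}
\rho_{2k+k_0,\,2l+l_0}=\rho_{k,l}\circ\Theta_\delta
\qquad(k_0,l_0\in\{0,1\},\ \delta=k_0+l_0).
\end{equation}

Put $T=t^2$. For $\epsilon=0,1,2$ write
\[
(1+t)^\delta\gamma_{V^{\otimes\epsilon}}(t)=H_0(T)+tH_1(T).
\]
Then for every $N$,
\begin{equation}\label{parity}
a_{2k+k_0,\,2l+l_0}(V^{\otimes\epsilon}\otimes N^{[1]})
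=[T^k]\,(1+T)^{k+l}H_{k_0}(T)\otimes\gamma_N(T).
\end{equation}
On $V\otimes V$ let $X_1=X\otimes1$, $X_2=1\otimes X$ and
$X_3=X_1+X_2+X_1X_2$. Using $(1+t)^2=1+T$, we find the following values of
$H_{k_0}$.
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|ccc}
(k_0,l_0)&\epsilon=0&\epsilon=1&\epsilon=2\\ \hline
(0,0)&1&\dfrac{1+TX}{1+T}&\dfrac{1+TX_1X_2}{1+T}\\
(0,1)&1&I&\dfrac{1+TX_3}{1+T}\\
(1,0)&1&X&(1+X_1+X_2)\dfrac{1+TX_3}{1+T}\\
(1,1)&0&1+X&X_1+X_2
\end{array}
\]
Here $X_1X_2$ is similar to $X\oplus X$, and $X_3=1+(1+X_1)(1+X_2)$ is similar
to $X\oplus I_2$. The matrix $1+X_1+X_2$ is invertible, while $1+X$ and
$X_1+X_2$ have ranks $1$ and $2$.

In every case, multiplication on both sides by constant invertible matrices
thus turns $H_{k_0}(T)$ into the block sum of $\gamma_{N'}(T)$ and a zero matrix,
where $N'=\Theta_\delta(v^\epsilon)$. So \eqref{parity} has the same rank as
$a_{k,l}(N'\otimes N)$. Taking $\epsilon=0$ and $N=\one$ proves \eqref{step} on
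constants. Taking $\epsilon=1,2$ and $N=(v+2)^i$ proves it on $v^{2i+\epsilon}$,
by \eqref{frob}. \qed

\subsection{A related rank}
Let $f$ be the endomorphism of $V$ with $fx=y$ and $fy=0$. Observe that
$\Theta_1(v^d)$ has degree $\lfloor d/2\rfloor$, and that $(\Theta_1P)(2)=P(2)$.

\begin{lemma}\label{rK}
Let $K=2^j$ and $d<2K$, and write $\Theta_1^j(v^d)=r_0+r_1v$. Then
$[t^K](1+tf)^{\otimes d}$ has rank $r_1$ over $\F_2$.
\end{lemma}

\begin{proof}
The even parts of $1+tf$ and $(1+tf)^{\otimes2}$ are $I_2$ and $1+Tf\otimes f$,
and the latter is similar to $(1+Tf)\oplus I_2$. By \eqref{frob}, the even part
of the action of $1+tf$ on $P$ is similar, by a constant matrix, to the action
of $1+Tf$ on $\Theta_1P$. Apply this $j$ times and take the linear coefficient.
\end{proof}

\section{Lattices with divided powers}
Let $R=\Z_2$, and let $\Gamma$ be the subring of $\Q_2[E]$ with $R$-basis
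$E^{(r)}=E^r/r!$, $r\geq0$. In this section a \emph{module} is a $\Gamma$-module
that is free over $R$. On a tensor product over $R$ we let $E$ act as
$E\otimes1+1\otimes E$. Then $\exp(tE)$ acts as $\exp(tE)\otimes\exp(tE)$, so the
product is again a module.

For an even integer $c$ define
\[
\beta_{r,c}(E)=\frac1{r!}\prod_{i=0}^{r-1}(E-c+4i),
\qquad\text{and put}\qquad \pi_m=\beta_{m,2m-2}.
\]
We shall see in \S\ref{cubes} that $\pi_m$ expresses the orthogonality graph in
terms of the cube. We have $\pi_m(-E)=(-1)^m\pi_m(E)$ and
\begin{equation}\label{product}
\beta_{r,c}\,\beta_{r',c-4r}=\binom{r+r'}r\beta_{r+r',c}.
\end{equation}
Moreover $\sum_r\beta_{r,c}t^r=\exp((E-c)\lambda)$, where
$\lambda=-\frac14\log(1-4t)\in t+2t^2R[[t]]$. Since $c^r/r!\in2R$ for $r\geq1$,
it follows that
\begin{equation}\label{cong}
\beta_{r,c}\in E^{(r)}+2\Gamma .
\end{equation}
By triangularity, the $\beta_{r,c}$ with $c$ fixed form an $R$-basis of $\Gamma$.

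The Lie algebra $\mathfrak{sl}_2$ acts on $S^d$ by $e=x\partial_y$,
$f=y\partial_x$ and $h=x\partial_x-y\partial_y$. Let $E$ act as $2h+f$, and
write $W$ for $S^1$ with this action. On $W$ we have $E^2=4$, so $W$ is a module
and $\exp(tE)\equiv1+tf\pmod2$ on it. Being a quotient of $W^{\otimes d}$, each
$S^d$ is a module, on which $\exp(tE)$ acts modulo $2$ as the substitution
$x\mapsto x+ty$, $y\mapsto y$.

The main step is the next lemma. Its proof is an explicit integral instance of
translation of Verma modules, a method going back to Jantzen.

\begin{lemma}\label{split}
Let $K$ be a power of $2$ (possibly $1$), let $m$ be a positive odd multiple of
$K$, and let $N$ be a module of finite rank. Then $\pi_m(E)$ on
$N\otimes S^{2K-1}$ is $R$-equivalent to the block sum of
\[
\pi_{m-K}(E)\qquad\text{and}\qquad\binom{m+K}K\pi_{m+K}(E),
\]
both acting on $N\otimes S^{K-1}$.
\end{lemma}

\begin{proof}
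We first realize $\pi_m(E)$ as a map of Verma modules. For $c\in\Z$ let $M_c$
have $R$-basis $u_0,u_1,\dots$, with $u_{-1}=0$ and
\[
hu_i=(c-1-2i)u_i,\qquad fu_i=(i+1)u_{i+1},\qquad eu_i=(c-i)u_{i-1}.
\]
Over $\Q_2$ this is the Verma module of highest weight $c-1$. With $E=2h+f$ we
get $u_r=\beta_{r,2c-2}(E)u_0$, so $M_c$ is the free $\Gamma$-module on $u_0$.

Call a weight vector \emph{singular} if $e$ kills it. A singular vector of weight
$c'-1$ in $S^d\otimes M_c$ is the image of $u_0$ under a unique
$\mathfrak{sl}_2$-homomorphism $M_{c'}\to S^d\otimes M_c$. Indeed, the map exists
over $\Q_2$, and it is integral because it is $\Gamma$-linear. In particular, for
$c\geq0$ there is a homomorphism
\[
\iota_c:M_{-c}\to M_c,\qquad u_0\mapsto u_c=\pi_c(E)u_0,\qquad
u_i\mapsto\binom{c+i}iu_{c+i}.
\]

For a module $L$ put $L_\Gamma=L/\sum_{r\geq1}E^{(r)}L$. There is an isomorphism
\begin{equation}\label{coinv}
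(L\otimes M_c)_\Gamma\cong L,\qquad z\otimes\beta(E)u_0\mapsto\beta(-E)z
\quad(\beta\in\Gamma).
\end{equation}
The map is well defined because $\exp(tE)\exp(-tE)=1$. It is bijective because
the elements $z\otimes u_0$ span the quotient, by induction on the degree of
$\beta$. Under \eqref{coinv}, the map $1\otimes\iota_c$ induces $\pm\pi_c(E)$ on
$L$.

Next we decompose $1\otimes\iota_m$. A weight vector
$\sum_i\alpha_i\,x^{K-i}y^i\otimes u_{r-i}$ of $S^K\otimes M_c$ is singular
exactly when
\[
(i+1)\alpha_{i+1}+(c-r+i)\alpha_i=0\qquad(0\leq i<\min(K,r)).
\]
A singular vector is therefore determined by its term in $x^K$. Also
\[
w_c^+=x^K\otimes u_0,\qquad
w_c^-=\sum_{i=0}^K\binom{K-c}i\,x^{K-i}y^i\otimes u_{K-i}
\]
are singular, and they define homomorphisms
$\phi_c^\pm:M_{c\pm K}\to S^K\otimes M_c$. We claim that
\begin{equation}\label{commute}
\begin{aligned}
(1\otimes\iota_m)\,\phi_{-m}^+&=\binom mK^{-1}\phi_m^-\,\iota_{m-K},\\
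(1\otimes\iota_m)\,\phi_{-m}^-&=\binom{m+K}K\phi_m^+\,\iota_{m+K}.
\end{aligned}
\end{equation}
It suffices to compare the terms in $x^K$ of the images of $u_0$. On the left
they are $x^K\otimes u_m$ and $\binom{m+K}Kx^K\otimes u_{m+K}$. On the right,
$\phi_m^-(u_{m-K})=f^{m-K}w_m^-/(m-K)!$ has the term $\binom mKx^K\otimes u_m$,
and $\phi_m^+(u_{m+K})$ has the term $x^K\otimes u_{m+K}$. This proves
\eqref{commute}. Note that $\binom mK$ is odd.

For $c=\pm m$, tensor $\phi_c^\pm$ with $L=N\otimes S^{K-1}$, compose with the
multiplication $S^{K-1}\otimes S^K\to S^{2K-1}$, and apply \eqref{coinv}. The
two signs together give an $R$-linear map
\[
\Phi_c:L\oplus L\to N\otimes S^{2K-1}=Lx^K\oplus Ly^K .
\]
By \eqref{commute},
\[
\pi_m(E)\,\Phi_{-m}=\pm\,\Phi_m
\begin{pmatrix}0&\binom{m+K}K\pi_{m+K}(E)\\[2pt]
\binom mK^{-1}\pi_{m-K}(E)&0\end{pmatrix}.
\]

It remains to show that $\Phi_c$ is invertible. As $2K$ divides $K-c$, the
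numbers $\binom{K-c}i$ are even for $1\leq i\leq K$. Hence
$w_c^-\equiv x^K\otimes u_K\pmod2$. Using \eqref{cong} and
$(x+ty)^K\equiv x^K+t^Ky^K$, we obtain
\[
\Phi_c(z,z')\equiv zx^K+E^{(K)}(z'x^K)\equiv(z+E^{(K)}z')\,x^K+z'y^K\pmod2 .
\]
Thus $\Phi_c$ is invertible modulo $2$, and so over $R$.
\end{proof}

Let $Z_i$ be the module $R^2$ with $E=0$ if $i$ is even and $E=2X$ if $i$ is
odd. In both cases $\exp(tE)\equiv1\pmod 2$. Put
\[
N_{m,d}=Z_{m+d}\otimes W^{\otimes d}.
\]
The eigenvalues of $E$ on $N_{m,d}$ are integers congruent to $2m$ modulo $4$,
so $\pi_m(E)$ is nonsingular on it. For a matrix $M$ over $R$ write
$\mathcal E(M)=\sum_ie_i\tau^i$, where $e_i$ is the multiplicity of $2^i$ as an
elementary divisor.

\begin{proposition}\label{Nmd}
For all $m,d\geq0$, the action of $\pi_m(E)$ on $N_{m,d}$ satisfies
$\mathcal E(\pi_m(E))=2\tau^{\wt(m)}\sigma_m(v^d)$.
\end{proposition}

\begin{proof}
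Define linear maps $\sigma'_m$ on $\Z[v]$ by
\[
\sigma'_m(v^d)=\tfrac12\tau^{-\wt(m)}\,\mathcal E\bigl(\pi_m(E)|_{N_{m,d}}\bigr).
\]
Since $\pi_0=1$ and $(\Theta_1P)(2)=P(2)$, we have
$\sigma_0'(P)=P(2)=\sigma_0(P)$.

For $K=2^j$ let $\chi_K$ and $\psi_K$ be the monic integral polynomials, of
degrees $K-1$ and $K$, with
\[
\chi_K(z+z^{-1})=\frac{z^K-z^{-K}}{z-z^{-1}},\qquad \psi_K(z+z^{-1})=z^K+z^{-K}.
\]
Let $m$ be a positive odd multiple of $K$. We show that both families $\sigma$ and
$\sigma'$ satisfy
\begin{align}
\sigma_m(\chi_{2K}P)&=\tau^{-1}\sigma_{m-K}(\chi_KP)+\tau\,\sigma_{m+K}(\chi_KP),
\label{recur}\\
\sigma_m(v^d)&=r_0+r_1(\tau^{-1}+\tau)\qquad(d<2K),\label{base}
\end{align}
where $\Theta_1^j(v^d)=r_0+r_1v$. This will suffice. Indeed, after division with
remainder by $\chi_{2K}$, these rules express $\sigma_m(v^d)$ through known values
and values on polynomials of smaller degree.

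Consider $\sigma$ first. Since $\sigma_m=\sigma_{m/K}\Theta_1^j$, equation
\eqref{base} follows from \eqref{sigma}. From $\Theta_1(v^2P)=(v+2)\Theta_1P$ and
$\psi_{2K}(v)=\psi_K(v^2-2)$ we get $\Theta_1^j(\psi_KP)=v\,\Theta_1^jP$. As
$\chi_{2K}=\psi_K\chi_K$, equation \eqref{recur} also follows from \eqref{sigma}.

Now consider $\sigma'$. The matrix $2h+f$ has trace zero, so Lemma~\ref{tilting}
gives isomorphisms of modules $S^{K-1}\cong\chi_K(W)$ and
$S^{2K-1}\cong\chi_{2K}(W)$. All exponents occurring in $\chi_K$ have the parity
of $K-1$. Therefore, for $P=v^d$, the three values in \eqref{recur} are computed
on the modules $N\otimes S^{2K-1}$ and $N\otimes S^{K-1}$, with the same
$N=Z_{m+d-1}\otimes W^{\otimes d}$. We have $\wt(m-K)=\wt(m)-1$, and
$\binom{m+K}K$ has $2$-adic valuation $\wt(m)+1-\wt(m+K)$. So \eqref{recur} for
$\sigma'$ follows from Lemma~\ref{split}.

To prove \eqref{base} for $\sigma'$, let $d<2K$ and work on $N_{m,d}$. Here
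\[
\exp(tE)\equiv I_2\otimes(1+tf)^{\otimes d}\pmod2 .
\]
Let $c\equiv2m-2\pmod4$ and let $K'$ be a power of $2$. Each eigenvalue of
$\beta_{K',c}(E)$ has valuation $K'-(K'-1)=1$. If $K'\geq2K$, then
$\beta_{K',c}(E)\equiv0\pmod2$ by \eqref{cong}, so $\beta_{K',c}(E)$ is twice a
matrix invertible over $R$.

By \eqref{product}, $\pi_m$ is, up to a unit, a product of such polynomials
$\beta_{K',c}$, one for each term $K'$ of the binary expansion of $m$. The least
of these terms is $K$. So $\pi_m(E)$ is equivalent to
$2^{\wt(m)-1}\beta_{K,c}(E)$ for some such $c$.

By \eqref{product} again,
$\beta_{K,c}(E)\beta_{K,c-4K}(E)=\binom{2K}K\beta_{2K,c}(E)$ is four times an
invertible matrix. The elementary divisors of $\beta_{K,c}(E)$ are therefore among
$1$, $2$ and $4$. Their average valuation is $1$, so $1$ and $4$ occur equally
often. By \eqref{cong} and Lemma~\ref{rK}, the multiplicity of $1$ is $2r_1$. Since
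$r_0+2r_1=2^d$, we conclude that
\[
\mathcal E(\beta_{K,c}(E))=2r_1+2r_0\tau+2r_1\tau^2,
\]
which gives \eqref{base}.
\end{proof}

\section{The distance graphs of the $n$-cube}\label{cubes}
Now let $q=2$ and $A=A_1$. Counting neighbours gives
\begin{equation}\label{three}
AA_i=(i+1)A_{i+1}+(n-i+1)A_{i-1}.
\end{equation}
So $A_k$ is a rational polynomial in $A$ of degree $k$, with leading coefficient
$1/k!$. The antipodal involution $\omega=A_n$ satisfies $\omega A_k=A_{n-k}$,
and it acts as $(-1)^i$ on the eigenspace of $A$ for $n-2i$.

We consider free $R$-modules with one endomorphism, no longer requiring divided
powers, and form tensor products as before. Let $V_X$ be $R^2$ with the
endomorphism $X$, and let $\one$ be $R$ with the zero endomorphism. Then $A$ is
the endomorphism of $V_X^{\otimes n}$.

\begin{lemma}\label{lift}
For $m\geq1$ we have
$V_X^{\otimes(2m-1)}\cong V_X\otimes(W\oplus\one\oplus\one)^{\otimes(m-1)}$.
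\end{lemma}

\begin{proof}
By induction it suffices to treat $m=2$. Regard $X$ as an element of
$\mathfrak{sl}_2$. By \eqref{cube}, we need only show that $S^3$, with the
endomorphism $x\partial_y+y\partial_x$, is isomorphic to $V_X\otimes W$. The
latter is $R[\xi,\eta]/(\xi^2-1,\eta^2-4)$ with multiplication by $\xi+\eta$.
The assignment
\[
x^3\mapsto1,\qquad3x^2y\mapsto\xi+\eta,\qquad3xy^2\mapsto1+\xi\eta,\qquad
y^3\mapsto\xi
\]
takes a basis to a basis. It intertwines the endomorphisms because
$(\xi+\eta)^2=3+2(1+\xi\eta)$ and $(\xi+\eta)(1+\xi\eta)=2(\xi+\eta)+3\xi$.
\end{proof}

\subsection{Proof of Theorem~\ref{middle}}
Let $A$, $A_k$ and $\omega$ refer to $Q_{2m-1}$, and mark the corresponding
matrices of $Q_{2m}$ with hats. Since $A_{m-1}=\omega A_m$, we have
\[
\hat A=\begin{pmatrix}A&I\\I&A\end{pmatrix},\qquad
\hat A_m=\begin{pmatrix}A_m&\omega A_m\\ \omega A_m&A_m\end{pmatrix}.
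\]
So $A_{m-1}$ is integrally equivalent to $A_m$, and $\hat A_m$ to $A_m\oplus0$.
It is enough to treat $A_m$.

As $\hat\omega\hat A_m=\hat A_m$, the matrix $\hat A_m$ vanishes on the
eigenspaces of $\hat A$ for $2m-2i$ with $i$ odd. These $m$ numbers are the
roots of $\pi_m$, so comparison of leading coefficients gives
$\hat A_m=\pi_m(\hat A)$. In view of the block forms, this says that
$\pi_m(A\pm I)=A_m\pm\omega A_m$. Restricting to the two eigenspaces of $\omega$,
we obtain
\begin{equation}\label{twice}
\pi_m(A+\omega)=2A_m .
\end{equation}

Lemma~\ref{lift} decomposes $A$ into summands $V_X\otimes W^{\otimes d}$, whose
multiplicities are the coefficients of $(v+2)^{m-1}$. On such a summand
$A=X\otimes1+1\otimes E$, and the eigenvalues of $E$ are congruent to $2d$ modulo
$4$. Now $\omega$ acts as $(-1)^{(2m-1-\lambda)/2}$ on an eigenvector of $A$
with eigenvalue $\lambda$. Hence $\omega=-(-1)^{m+d}X\otimes1$ on this summand,
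and
\[
A+\omega=\bigl(1-(-1)^{m+d}\bigr)X\otimes1+1\otimes E .
\]
This is the action of $E$ on $N_{m,d}$. By \eqref{twice} and
Proposition~\ref{Nmd}, $A_m$ is nonsingular and
\[
\mathcal E(A_m)=\tau^{-1}\cdot2\tau^{\wt(m)}\sigma_m\bigl((v+2)^{m-1}\bigr),
\]
as required. \qed

\subsection{Proof of Theorem~\ref{halves}}
For even $i$, both coefficients on the right of \eqref{three} are odd. By
induction on the odd number $k$, we get $A_k=AU$, where $U$ is an $R$-linear
combination of $A_0,A_2,\dots,A_{k-1}$. By \eqref{kraw}, all eigenvalues of $U$
are congruent modulo $2$. Its eigenvalue on the all-one vector is
$\frac1n\binom nk=\frac1k\binom{n-1}{k-1}$, which is a unit. So $U$ is
invertible over $R$.

It follows that $A_k$ is $R$-equivalent to $A$, and that corresponding
eigenvalues of the two matrices differ by unit factors. By
\cite[Theorem 1.1]{CSX}, the halves of the eigenvalues of $A$ give a diagonal
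form for $A$. The same is therefore true of $A_k$ over $\Z_2$. At an odd prime,
$2$ is a unit and the assertion follows from \cite{DJ}. \qed

\subsection{Final remarks}
When $\binom nk$ is odd, so are all the eigenvalues of the matrix $A_k$ of
$Q_n$, and they give a diagonal form by \cite{DJ}. Outside this case and those of
Theorems~\ref{middle} and \ref{halves}, we have not obtained a closed formula for
all the elementary divisors. There the Smith group is determined by the matrices
of Theorem~\ref{reduction}, and the $2$-rank by Theorem~\ref{rank}. A digit
formula for the whole group, valid for every $k$, would give the nullity of $A_k$.
It would thus decide which binary Krawtchouk polynomials \eqref{kraw} have
integral zeros. We also do not know an analogue of Theorem~\ref{rank} for odd
primes dividing $q$.

\begin{thebibliography}{99}
\bibitem{Bai} H. Bai, \emph{On the critical group of the $n$-cube}, Linear
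Algebra Appl. \textbf{369} (2003), 251--261.

\bibitem{Bier} T. Bier, \emph{Remarks on recent formulas of Wilson and Frankl},
European J. Combin. \textbf{14} (1993), 1--8.

\bibitem{CSX} D. B. Chandler, P. Sin and Q. Xiang, \emph{The Smith group of the
hypercube graph}, Des. Codes Cryptogr. \textbf{84} (2017), 283--294;
arXiv:1511.00272.

\bibitem{Donkin} S. Donkin, \emph{On tilting modules for algebraic groups},
Math. Z. \textbf{212} (1993), 39--60.

\bibitem{Duceyetal} J. E. Ducey, L. Engelthaler, J. Gathje, B. Jones, I. Pfaff
and J. Plute, \emph{Integer diagonal forms for subset intersection relations},
arXiv:2310.09227.

\bibitem{DJ} J. E. Ducey and D. M. Jalil, \emph{Integer invariants of abelian
Cayley graphs}, Linear Algebra Appl. \textbf{445} (2014), 316--325.

\bibitem{GMMY} J. Gao, J. Marx-Kuo, V. McDonald and C. H. Yuen, \emph{Sandpile
groups of Cayley graphs of $\F_2^r$}, arXiv:1912.06919.

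\bibitem{GG} R. Gordon and E. L. Green, \emph{Graded Artin algebras},
J. Algebra \textbf{76} (1982), 111--137.

\bibitem{Jantzen} J. C. Jantzen, \emph{Representations of Algebraic Groups},
2nd ed., Math. Surveys Monogr. 107, Amer. Math. Soc., 2003.

\bibitem{KB} R. Kannan and A. Bachem, \emph{Polynomial algorithms for computing
the Smith and Hermite normal forms of an integer matrix}, SIAM J. Comput.
\textbf{8} (1979), 499--507.

\bibitem{Martin} S. Martin, \emph{On certain tilting modules for $SL_2$},
arXiv:1705.06980.

\bibitem{Shim} O. Shimabukuro, \emph{On modular standard modules of Hamming
schemes} (in Japanese), RIMS K\^oky\^uroku \textbf{2253}.

\bibitem{Sin} P. Sin, \emph{Smith normal forms of incidence matrices}, Sci.
China Math. \textbf{56} (2013), 1359--1371; arXiv:1401.8210.

\bibitem{Wilson} R. M. Wilson, \emph{A diagonal form for the incidence matrices
of $t$-subsets vs.\ $k$-subsets}, European J. Combin. \textbf{11} (1990),
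609--615.
\end{thebibliography}
\end{document}
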